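\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title{\textbf{An elementary proof of a Liouville theorem for degenerate Monge-Amp\`ere equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Xiong classified the convex generalized (Alexandrov) solutions of
\[
\det\nabla^2u(x,y)=|x|^{\al}\quad\mbox{in }\R^2,\qquad \al>-1.
\]
We give a short, self-contained proof of their theorem for the whole range of $\al$. It needs no strict convexity, no regularity theory and no Harnack inequality. The linear equation for the partial Legendre transform is read off from the definition of a generalized solution, and the Liouville property of that equation follows from a mean value formula and one explicit barrier.
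\end{abstract}

\section{Introduction}

J\"orgens \cite{J} proved in 1954 that quadratic polynomials are the only classical convex solutions of $\det\nabla^2u=1$ on the whole plane. His argument, like the shorter one of Nitsche \cite{N}, rests on complex analysis. The result holds in every dimension by the work of Calabi \cite{C} and Pogorelov \cite{P}; see Cheng-Yau \cite{CY} for a geometric proof and Caffarelli-Li \cite{CL} for viscosity solutions and exterior domains.

This note concerns the equation
\begin{equation}\label{eq:MA}
\det\nabla^2u(x,y)=|x|^{\al}\quad\mbox{in }\R^2,\qquad\al>-1.
\end{equation}
For $\al>0$ it arises as a blowup limit in the work of Daskalopoulos-Savin \cite{DS}, which is connected with the Weyl embedding problem for nonnegative curvature. A convex function $u:\R^2\to\R$ is a \emph{generalized solution} of \eqref{eq:MA} if
\begin{equation}\label{eq:alex}
|\pa u(E)|=\int_E|x|^\al\ud x\ud y\quad\mbox{for every Borel set }E\subset\R^2,
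\end{equation}
where $\pa u$ is the subdifferential and $|\cdot|$ is Lebesgue measure. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Jin-Xiong \cite{JX}]\label{thm:main}
If $\al>-1$, every convex generalized solution of \eqref{eq:MA} has the form
\[
u(x,y)=\frac{a}{(\al+1)(\al+2)}|x|^{2+\al}+\frac{ab^2}{2}x^2+bxy+\frac1{2a}y^2+\ell(x,y),
\]
where $a>0$, $b\in\R$ and $\ell$ is affine.
\end{thm}

The proof in \cite{JX} passes to the partial Legendre transform $v(x,p)$ of $u$, which solves the Grushin type equation $v_{xx}+|x|^\al v_{pp}=0$, and shows that the nonnegative solution $v_{pp}$ is constant. To justify the transform, it uses Caffarelli's strict convexity and $C^{1,\delta}$ theorems \cite{Caf1,Caf2}, smooth approximating Dirichlet problems, and interior estimates for the linear equation. The constancy of $v_{pp}$ comes from the Harnack inequality of Caffarelli-Guti\'errez \cite{CG}. For $\al\ge0$, Wang-Zhou \cite{WZ} later replaced the Harnack inequality by the method of moving spheres, following Wang-Zhu \cite{WZhu}. They still rely on the strict convexity and regularity theorems of \cite{JX}.

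We keep the plan of \cite{JX} but use none of these tools. The main observation is that, for any generalized solution, \eqref{eq:alex} says directly that the measures $-v_{xx}$ and $|x|^\al v_{pp}$ agree on rectangles. Since the coefficient does not depend on $p$, mollifying in $p$ then provides all the smoothness we need. For the linear Liouville theorem we run Nelson's argument \cite{Nelson} with balls centered on the line $\{x=0\}$, and leave that line by means of a barrier. The mean value formula on these balls is classical, see Weinstein \cite{W} and Garofalo \cite{G}, and we include its short proof. Beyond calculus and measure theory, only textbook properties of convex functions \cite{R} are used.

Section \ref{sec:legendre} shows that $v$ is defined on the whole plane and illustrates the method on J\"orgens' theorem. Section \ref{sec:grushin} treats the Grushin type equation. In Section \ref{sec:proof} we derive the equation for $v$ and prove Theorem \ref{thm:main}. Throughout,
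\[
f(x)=|x|^\al,\qquad F(x)=\frac{|x|^{2+\al}}{(\al+1)(\al+2)},\qquad L=\pa_x^2+f(x)\pa_p^2 .
\]
Since $\al>-1$, $f$ is locally integrable and $F''=f$ in the sense of distributions.

\section{The partial Legendre transform and J\"orgens' theorem}\label{sec:legendre}

Let $u$ be a generalized solution of \eqref{eq:MA}. The rescaling in the next proof is used in \cite{JX} to obtain strict convexity. Here it shows instead that the transform is finite everywhere.

\begin{lem}\label{lem:growth}
For every $x\in\R$, we have $u(x,y)/|y|\to+\infty$ as $|y|\to\infty$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $y\to+\infty$. By convexity, $\beta=\lim_{y\to+\infty}u(x,y)/y$ exists in $(-\infty,+\infty]$. It does not depend on $x$, because $2u(x,y)\le u(x',2y)+u(2x-x',0)$ for all $x,x'$.

Suppose that $\beta<\infty$. As $R\to\infty$, the convex functions $u_R(x,y)=u(x,Ry)/R$ converge to $\beta y$ in $\{y>0\}$, pointwise and hence locally uniformly. So for $K=[0,1]\times[1,2]$ the sets $\pa u_R(K)$ shrink to the point $(0,\beta)$. This is impossible, since by \eqref{eq:alex}
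\[
|\pa u_R(K)|=\frac1R\,\big|\pa u([0,1]\times[R,2R])\big|=\int_0^1f\ud x>0\quad\mbox{for all }R>0.\qedhere
\]
\end{proof}

By Lemma \ref{lem:growth}, the partial Legendre transform
\[
v(x,p)=\max_{y\in\R}\,\{py-u(x,y)\}
\]
is finite on $\R^2$. It is convex in $p$. It is concave in $x$, since $-v(\cdot,p)$ is obtained by minimizing a jointly convex function of $(x,y)$ over $y$. For $|p|\le M$ we have $-u(x,0)\le v(x,p)\le\max\{v(x,M),v(x,-M)\}$. Thus $v$ is locally bounded and, being convex or concave in each variable, locally Lipschitz. Legendre duality in one variable gives
\begin{equation}\label{eq:inverse}
u(x,y)=\sup_{p\in\R}\,\{py-v(x,p)\}.
\end{equation}

J\"orgens' theorem now follows as in \cite{JX}. If $\al=0$ and $u\in C^2$, then at $p=u_y(x,y)$ we have $v_p=y$ and $v_x=-u_x$, and so
\[
v_{pp}=\frac1{u_{yy}},\qquad v_{xx}=-\frac{\det\nabla^2u}{u_{yy}}=-v_{pp}.
\]
Hence $v_{pp}$ is a positive harmonic function on $\R^2$, and is constant. It follows that $v$, and therefore $u$, is a quadratic polynomial. The next two sections carry out this argument for all $\al>-1$ and without any smoothness assumption.

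\section{Nonnegative solutions of a Grushin type equation}\label{sec:grushin}

\begin{defn}\label{def:sol}
We call $w$ a \emph{regular solution} of $Lw=0$ if $w$, $w_p$, $w_{pp}$ are continuous on $\R^2$ and, for each fixed $p$, the identity $w_{xx}=-fw_{pp}$ holds in the sense of distributions on $\R$.
\end{defn}

For such $w$, each $w(\cdot,p)$ has a locally absolutely continuous derivative and is $C^2$ away from $x=0$. In particular, $Lw=0$ holds pointwise where $x\neq0$. Set
\[
\rho(x,p)=\frac{|x|^{2+\al}}{(2+\al)^2}+\frac{p^2}4,\qquad \kappa=\frac{1+\al}{2+\al}+\frac12 .
\]
Then $\rho\in C^1(\R^2)$, and for $x\ne0$
\begin{equation}\label{eq:rho}
\rho_x^2+f\rho_p^2=f\rho,\qquad L\rho=\kappa f.
\end{equation}
We write $D_r(t)=\{(x,p):\rho(x,p-t)<r\}$ and $\mathrm{d}\mu=f(x)\ud x\ud p$.

\begin{lem}\label{lem:mean}
There is a constant $c=c(\al)>0$ such that every regular solution of $Lw=0$ satisfies
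\begin{equation}\label{eq:mean}
\int_{D_r(t)}w\ud\mu=c\,r^\kappa\,w(0,t)\quad\mbox{for all }r>0,\ t\in\R.
\end{equation}
\end{lem}

\begin{proof}
We may translate in $p$ and take $t=0$. Let $D_r=D_r(0)$ and $m(r)=\int_{D_r}w\ud\mu$. The function $\zeta=\frac12(r-\rho)_+^2$ is $C^1$ with compact support, and its first derivatives are absolutely continuous on lines parallel to the axes. Integrating by parts in each variable separately gives $\iint w\,L\zeta\ud x\ud p=0$. By \eqref{eq:rho},
\[
L\zeta=f\,\big[\rho-\kappa(r-\rho)\big]\mathbf 1_{D_r}=f\,\big[r-(\kappa+1)(r-\rho)\big]\mathbf 1_{D_r}\quad\mbox{a.e.}
\]
Therefore
\[
r\,m(r)=(\kappa+1)\int_{D_r}(r-\rho)\,w\ud\mu=(\kappa+1)\int_0^rm(s)\ud s,
\]
so $m(r)$ is a constant multiple of $r^\kappa$. The case $w\equiv1$ gives $\mu(D_r)=cr^\kappa$ with $c>0$. Thus the average $m(r)/\mu(D_r)$ does not depend on $r$, and letting $r\to0$ shows that it equals $w(0,0)$.
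\end{proof}

\begin{thm}\label{thm:liouville}
Every nonnegative regular solution of $Lw=0$ is constant.
\end{thm}

\begin{proof}
\emph{Step 1: $w$ is constant on $\{x=0\}$.} Let $s,t\in\R$. By the triangle inequality, $D_r(t)\subset D_{r'}(s)$ when $\sqrt{r'}=\sqrt r+|t-s|/2$. Since $w\ge0$, \eqref{eq:mean} gives $w(0,t)\le(r'/r)^\kappa w(0,s)$. Letting $r\to\infty$, we get $w(0,t)\le w(0,s)$. Hence $w(0,\cdot)$ equals a constant $a\ge0$.

\medskip

\emph{Step 2: $w\equiv a$.} For $R,\delta>0$, consider on the strip $\{|x|\le R\}$ the function
\[
h=w+\frac aR|x|+\delta\big(p^2+3F(R)-3F(x)\big).
\]
All three terms are nonnegative, and $h\to\infty$ uniformly as $|p|\to\infty$. So $h$ attains its minimum. Where $0<|x|<R$ we have $Lh=-\delta f<0$, which cannot happen at a minimum. The minimum is therefore attained where $x=0$ or $|x|=R$, and there $h\ge a$. Letting $\delta\to0$ and then $R\to\infty$, we obtain $w\ge a$ in $\R^2$. By \eqref{eq:mean}, the nonnegative continuous function $w-a$ has zero $\mu$-integral over every $D_r(0)$, so it vanishes.
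\end{proof}

\section{Generalized solutions of degenerate Monge-Amp\`ere equations}\label{sec:proof}

We return to a generalized solution $u$ of \eqref{eq:MA} and its transform $v$. Write $\pa_pv$ and $\pa_x(-v)$ for the subdifferentials of the convex functions of one variable $v(x,\cdot)$ and $-v(\cdot,p)$. They are nonempty at every point, and
\begin{equation}\label{eq:dual}
(q,p)\in\pa u(x,y)\quad\Longleftrightarrow\quad y\in\pa_pv(x,p)\ \mbox{ and }\ q\in\pa_x(-v)(x,p).
\end{equation}
This is a standard fact about saddle functions \cite[\S37]{R}. To see it, note that the left side says that $(x,y)$ minimizes $u(x',y')-qx'-py'$. Minimizing first in $y'$, we find that this happens exactly when $y$ minimizes $u(x,y')-py'$ and $x$ minimizes $-v(x',p)-qx'$. These are the two conditions on the right.

\begin{prop}\label{prop:linear}
For every $\zeta\in C_c^\infty(\R^2)$, we have $\iint v\,L\zeta\ud x\ud p=0$.
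\end{prop}

\begin{proof}
Fix compact intervals $I,J$, and let
\[
\Gamma=\{(x,y,q,p):\ x\in I,\ p\in J,\ (q,p)\in\pa u(x,y)\}.
\]
This set is closed, and it is bounded by \eqref{eq:dual} because $v$ is locally Lipschitz. By \eqref{eq:dual}, its projections to the $(x,y)$ and $(q,p)$ planes are the compact sets
\[
E=\{(x,y):x\in I,\ y\in\pa_pv(x,J)\},\qquad G=\{(q,p):p\in J,\ q\in\pa_x(-v)(I,p)\}.
\]
Let $N$ be the Borel null set where $u$ is not differentiable. Since $u$ has only one subgradient at each point of $E\setminus N$,
\[
G\subset\pa u(E)\subset G\cup\pa u(N).
\]
By \eqref{eq:alex}, $|\pa u(N)|=0$, and so $|G|=|\pa u(E)|=\int_Ef\ud x\ud y$. By Fubini's theorem, this reads
\begin{equation}\label{eq:rect}
\int_J\big|\pa_x(-v)(I,p)\big|\ud p=\int_If(x)\,\big|\pa_pv(x,J)\big|\ud x .
\end{equation}
For a convex function $g$ on $\R$, the length of $\pa g(J)$ is the mass that the measure $g''$ gives to $J$. Thus \eqref{eq:rect} says that the locally finite measures
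\[
(-v)_{xx}(\mathrm{d}x,p)\ud p\qquad\mbox{and}\qquad f(x)\,v_{pp}(x,\mathrm{d}p)\ud x
\]
agree on every compact rectangle $I\times J$. Hence they are equal. The integrals of $\zeta$ against them are $-\iint v\,\zeta_{xx}$ and $\iint fv\,\zeta_{pp}$ respectively, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta_\va\ge0$ be a standard mollifier on $\R$, and put
\[
v^\va(x,p)=\int_\R v(x,s)\,\eta_\va(p-s)\ud s.
\]
All $p$-derivatives of $v^\va$ are continuous on $\R^2$. Apply Proposition \ref{prop:linear} to $\zeta(x,s)=\varphi(x)\eta_\va(p-s)$ and to $\zeta(x,s)=\varphi(x)\eta_\va''(p-s)$, where $p$ is fixed and $\varphi\in C_c^\infty(\R)$. This shows that $v^\va$ and $v^\va_{pp}$ are regular solutions in the sense of Definition \ref{def:sol}. Since $v^\va$ is convex in $p$, Theorem \ref{thm:liouville} shows that $v^\va_{pp}$ equals a constant $a_\va$, and then $v^\va_{xx}=-a_\va f$ for every $p$. So $v^\va-a_\va(p^2/2-F(x))$ is affine in each variable separately, and
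\[
v^\va\in\operatorname{span}\{\,p^2/2-F(x),\ xp,\ p,\ x,\ 1\,\}.
\]
This space is finite dimensional and $v^\va\to v$ locally uniformly as $\va\to0$. Hence $v$ belongs to it too, that is,
\[
v(x,p)=\frac a2p^2-aF(x)-(b_1x+b_0)p-\ell_0(x)
\]
with constants $a,b_0,b_1$ and an affine function $\ell_0$. The supremum in \eqref{eq:inverse} is finite for all $y$, which forces $a>0$. Computing it, we obtain
\[
u(x,y)=aF(x)+\frac{(y+b_1x+b_0)^2}{2a}+\ell_0(x).
\]
This is the asserted formula with $b=b_1/a$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Caf1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. (2) \textbf{131} (1990), 129--134.

\bibitem{Caf2} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

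\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge-Amp\`ere equation}, Amer. J. Math. \textbf{119} (1997), 423--465.

\bibitem{CL} L. A. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. \textbf{56} (2003), 549--583.

\bibitem{C} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. \textbf{5} (1958), 105--126.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Complete affine hypersurfaces. I. The completeness of affine metrics}, Comm. Pure Appl. Math. \textbf{39} (1986), 839--866.

\bibitem{DS} P. Daskalopoulos and O. Savin, \emph{On Monge-Amp\`ere equations with homogeneous right-hand sides}, Comm. Pure Appl. Math. \textbf{62} (2009), 639--676.

\bibitem{G} N. Garofalo, \emph{Unique continuation for a class of elliptic operators which degenerate on a manifold of arbitrary codimension}, J. Differential Equations \textbf{104} (1993), 117--146.

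\bibitem{JX} T. Jin and J. Xiong, \emph{A Liouville theorem for solutions of degenerate Monge-Amp\`ere equations}, Comm. Partial Differential Equations \textbf{39} (2014), 306--320; arXiv:1211.6183.

\bibitem{J} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. \textbf{127} (1954), 130--134.

\bibitem{Nelson} E. Nelson, \emph{A proof of Liouville's theorem}, Proc. Amer. Math. Soc. \textbf{12} (1961), 995.

\bibitem{N} J. C. C. Nitsche, \emph{Elementary proof of Bernstein's theorem on minimal surfaces}, Ann. of Math. (2) \textbf{66} (1957), 543--544.

\bibitem{P} A. V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata \textbf{1} (1972), 33--46.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{WZhu} Lei Wang and M. Zhu, \emph{Liouville theorems on the upper half space}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 5373--5381.

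\bibitem{WZ} Ling Wang and B. Zhou, \emph{Liouville theorems for a class of degenerate or singular Monge-Amp\`ere equations}, arXiv:2304.12060.

\bibitem{W} A. Weinstein, \emph{Discontinuous integrals and generalized potential theory}, Trans. Amer. Math. Soc. \textbf{63} (1948), 342--354.

\end{thebibliography}

\end{document}
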